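\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\def\A{\mathbb A}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\R{\mathbb R}
\def\E{\mathcal E}\def\K{\mathbf K}\def\wt{\widetilde}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\Real}{Re}

\begin{document}
\title[Unconditional $L$-functions for symplectic coverings]{Doubling constructions: unconditional local factors and $L$-functions for coverings of the symplectic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
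We construct local $\gamma$-, $L$- and $\epsilon$-factors for genuine representations of $\Sp_{2n}^{(m)}\times\GL_k^{(m)}$, for all $m$, $n$ and $k$, and show that their fundamental properties characterize them in every residue characteristic. The complete $L$-function of any pair of cuspidal representations satisfies the global functional equation. For $m>2$ and $k>1$, Kaplan's construction of these factors assumed four conjectures, one of which fails in general.
\end{abstract}
\maketitle

\section*{Introduction}

Shahidi's theory of local factors \cite{Sh2} rests on the uniqueness of Whittaker models, which is lost on covering groups. In \cite{K1,K2} Kaplan developed a substitute, based on the generalized doubling method, for Matsumoto's $m$-fold covering $\Sp_{2n}^{(m)}$. The twists come from $\GL_k^{(m)}$, the preimage of the Siegel Levi subgroup in $\Sp_{2k}^{(m)}$.

The main theorem of \cite{K2} has two limitations. If $m>2$ and $k>1$ it is conditional on the conjectures of \cite[\S2.2]{K2}, three of them local and one global. In addition, the factors are characterized only when $|m|=1$ in $F$ or $F=\C$. We remove both limitations. As in \cite{K2}, all fields have characteristic $0$ and contain $\mu_{2m}$. Let $m\geq2$, and put $r=m$ for odd $m$ and $r=m/2$ for even $m$.

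\begin{theo}[see Theorem~\ref{main}]
Let $\pi$ and $\tau$ be genuine irreducible representations of $\Sp_{2n}^{(m)}$ and $\GL_k^{(m)}$ over a local field $F$, with $\tau$ generic if $F=\C$. There is a factor $\gamma(s,\pi\times\tau,\psi)$ with the fundamental properties listed in \cite{K2}, including the crude functional equation for all cuspidal pairs. These properties determine it over every $F$.
\end{theo}

\begin{theo}[see Theorem~\ref{complete}]
For any genuine cuspidal representations $\pi$ and $\tau$ of $\Sp_{2n}^{(m)}(\A)$ and $\GL_k^{(m)}(\A)$, the complete $L$-function is meromorphic and
$L(s,\pi\times\tau)=\epsilon(s,\pi\times\tau)L(1-s,\wt\pi\times\wt\tau)$.
\end{theo}

One cannot obtain this by proving the conjectures. The global one places the first pole of $L^S(s,\tau\times\wt\tau)$ at $s=1$, and cuspidal theta functions violate it (see the example in \S\ref{residual}). We prove the following replacement.

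\begin{theo}[see Theorem~\ref{speh}]
For unitary cuspidal $\tau$, the first pole of $L^S(s,\tau\times\wt\tau)$ is at an integer $l$ dividing $k$ and $r$. For each $c\ge1$ there is a square-integrable automorphic representation of type $(rk/l,c)$ whose cuspidal support consists of twists of $\tau$.
\end{theo}

The doubling integral for this representation gives an $L$-function of smaller degree, and $L^S(s,\pi\times\tau)$ is the product of $l$ of its shifts. The required local statements are also deduced from the global construction, which is why the residue characteristic plays no role. The integrality of $l$ is proved in Appendix~\ref{app} by a comparison of trace formulas, in which a Hecke character eliminates the non-elliptic terms without any local condition on $\tau$.

Representations of this kind were predicted by Suzuki \cite{Su}. Kaplan, Lapid and Zou \cite{KLZ} proved the Zelevinsky classification for coverings, leaving the reducibility points undetermined. Gao, Wang and Zou \cite{GWZ} computed highest derivatives and wave-front sets when $|m|=1$. Theirs is the closest earlier work on the local conjectures. It does not treat the places dividing $m$, which every complete $L$-function involves, or the global problem. The global correspondence of Flicker and Kazhdan \cite{FK} concerns the coverings of \cite{KP} and assumes special local components. To the best of our knowledge, Theorems~1 and~2 were open whenever $m>2$ and $k>1$.

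The analysis of the doubling integrals is taken from \cite{K1,K2,GK}; Proposition~\ref{doubling} and \S\ref{localprops} say exactly what is used. We also adapt arguments of Zelevinsky, Kazhdan--Patterson, Jacquet, Henniart and Flicker--Kazhdan, as indicated below. We do not remove the assumption $\mu_{2m}\subset F^*$, which for odd $m$ is already needed for the covering to exist. Nor do we identify the ramified non-archimedean factors with Artin factors.

\section{Preliminaries}

\subsection{The groups and representations}
We use the cocycles and splittings of \cite[\S1]{K2}. Put $G_k=\GL_k^{(m)}$ and $\nu=|\det|$. Representations of covering groups are genuine, and supercuspidal and cuspidal ones are irreducible. All archimedean places are complex, and there the coverings split. The blocks of a Levi subgroup commute in $G_k$, so normalized parabolic induction $\tau_1\times\tau_2$ is defined as usual.

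For $z\in F^{*r}$ the element $\langle zI_k,1\rangle$ is central, and $\tau(z)$ denotes the value of the central character there. For $G_k$ put $\wt\tau=\tau^*$, the twist of $\tau$ by the lifted transpose-inverse involution. For $\Sp_{2n}^{(m)}$ put $\wt\pi=\pi$. We write
\[[j]_x=\{\tfrac{j-1}2x,\tfrac{j-3}2x,\ldots,\tfrac{1-j}2x\}.\]

\subsection{Unramified $L$-functions}
An unramified representation $\tau$ of $G_k$ with inducing characters $\mu_i$ has Satake parameter $t_\tau=\mathrm{diag}(\mu_i(\varpi^r))$. For $m\equiv2\,(4)$ all parameters are taken relative to one Weil factor $\gamma_\psi$. Partial $L$-functions are defined by tensor products of parameters \cite[\S1.6]{K2}, and are meromorphic by \cite{G}. Twisting by $\chi\circ\det$ multiplies $t_\tau$ by $\chi(\varpi)^r$. If $\tau$ is unitary then $t_{\wt\tau}=\overline{t_\tau}$.

\subsection{Segments and derivatives}\label{segments}
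Let $F$ be non-archimedean. We recall the classification of \cite{KLZ}. It holds in any residue characteristic and, as noted there and in \cite{GWZ}, applies to $G_k$.

For supercuspidal $\rho$ there is $s_\rho>0$ such that, for supercuspidal $\rho'$, the product $\rho\times\rho'$ is reducible exactly when $\rho'\cong\rho\nu^{\pm s_\rho}$. A segment $\Delta=\{\rho,\rho\nu^{s_\rho},\ldots,\rho\nu^{(j-1)s_\rho}\}$, of length $|\Delta|=j$, defines the unique irreducible subrepresentation $Z(\Delta)=Z_j(\rho)$ of the product in this order. Its Jacquet modules are obtained by cutting $\Delta$.

Each irreducible representation is $Z(\mathfrak m)$ for a unique multisegment $\mathfrak m=\sum\Delta_i$. Here $Z(\mathfrak m)$ is the unique irreducible subrepresentation of $Z(\Delta_1)\times\cdots\times Z(\Delta_t)$, ordered so that no segment precedes a later one. This product is irreducible if the segments are pairwise unlinked. In particular an irreducible unramified representation is such a product. We denote supercuspidal support by $\supp$.

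Let $P$ be the mirabolic subgroup of $G_N$ and let $\pi^{(h)}$ be the normalized $h$-th derivative. The \emph{depth} of a representation of $P$ is the largest $h$ with nonzero derivative. The representation is \emph{homogeneous} if all its nonzero subrepresentations have the same depth. The geometric formalism of \cite[\S\S3--4]{BZ} and \cite[\S5]{Z} applies to $G_N$ (see \cite[\S2.1]{K2}, \cite{GWZ}). Whittaker spaces are finite-dimensional, so $\pi|_P$ has finite length when $\pi$ does. Besides the Leibniz rule we use the following facts.
\begin{enumerate}
\item[(P1)] If $\pi$ has depth $h$, then $\pi|_P$ has a subrepresentation $\pi_{\rm bot}$ whose only nonzero derivative is $\pi^{(h)}$. If $h=N$ it is $\mathrm{ind}(\psi)\otimes\pi^{(N)}$, compactly induced from the maximal unipotent subgroup.
\item[(P2)] $(\pi_1\times\pi_2)|_P$ has a subrepresentation $(\pi_1|_P)\times\pi_2$, and the derivatives of the quotient are $\pi_1\times\pi_2^{(h)}$. If both $\pi_i|_P$ are homogeneous, so is this subrepresentation, and its depth is the sum of their depths (\cite[4.13]{BZ}, \cite[5.3]{Z}).
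\item[(P3)] If $\pi$ is irreducible and $\sigma$ is the nonzero derivative of an irreducible $P$-subrepresentation, then $\supp(\nu\sigma)\subset\supp\pi$. This follows by pairing with $\pi^\vee$ (\cite[3.7, 4.7]{BZ}).
\end{enumerate}

\subsection{Globalization}
Every non-archimedean field under consideration is a completion $F_v$ of a number field $F\supset\mu_{2m}$. Let $A\cong\R_{>0}$ be the group of positive scalar matrices, embedded diagonally at the archimedean places.

\begin{lemma}\label{glob}
Let $H$ be $\Sp_{2n}$ or $\GL_k$. Each supercuspidal representation $\rho$ of $H^{(m)}(F_v)$ is the $v$-component of a cuspidal representation, unitary if $\rho$ is, all of whose other components are subquotients of principal series.
\end{lemma}
\begin{proof}
We use Poincar\'e series as in \cite[Appendice 1]{H}, but prescribe a Bernstein component at every finite place. Choose a genuine smooth compactly supported $f=\otimes f_u$ with $f(1)\ne0$ as follows. The function $f_v$ lies in the Bernstein component of $\rho$. At each other finite place, including those dividing $m$, $f_u$ lies in a principal series component, and it is the spherical unit for almost all $u$.

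If $\supp f_\infty$ is small, then $\sum_{\gamma\in H(F)}f(\gamma g)$ equals $f(1)$ at $g=1$. For $\GL_k$, integrate over $A$ against a unitary character for which the result is nonzero. We obtain a square-integrable function, which is cuspidal because of $f_v$. A cuspidal representation onto which it projects nontrivially has all its finite components in the prescribed Bernstein components. For $\GL_k$, finish by twisting with a power of $\nu$.
\end{proof}

\section{Representations of type $(K,c)$}

\subsection{Local representations}
A finite length representation of $G_{Kc}$ is of type $(K,c)$ if it has no generalized Whittaker functional for orbits greater than or not comparable with $(K^c)$, and exactly one, up to scaling, for $(K^c)$. Let $F$ be non-archimedean. An equivalent condition is that the depth is $K$ and the $c$-fold iterated $K$-th derivative is one-dimensional \cite[\S2.1]{K2}. Exactly one composition factor is then of type $(K,c)$; we call it the \emph{$(K,c)$ constituent}.

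For supercuspidal $\rho$ let $d_\rho$ be the supremum of those $j$ for which $Z_j(\rho)$ is generic. Since $Z_{j+1}(\rho)$ embeds in the product of $Z_j(\rho)$ and a twist of $\rho$, the representation $Z_j(\rho)$ is generic exactly when $j\le d_\rho$. Thus the nonzero derivatives of $Z(\Delta)$ are multiples of the $Z(\Delta')$, where $\Delta'$ is obtained by removing at most $d_\rho$ elements from the top of $\Delta$.

Call $\rho$ \emph{good} if $d_\rho s_\rho=1$ and $Z_{d_\rho}(\rho)$ has a unique Whittaker functional. Representations of $G_1$ are good, with $d_\rho=r$ \cite[\S2.2]{K2}. For a segment $\Delta$ through a representation $\rho$ of $G_k$, write $d_\Delta=d_\rho$ and $k_\Delta=k$.

The next lemma adapts \cite[\S6]{Z}; for $|m|=1$ see \cite{GWZ}.

\begin{lemma}\label{depth}
If $Z(\mathfrak m)$ has good support, then $Z(\mathfrak m)|_P$ is homogeneous of depth $\sum_{\Delta\in\mathfrak m}k_\Delta\min(|\Delta|,d_\Delta)$.
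\end{lemma}
\begin{proof}
For one segment this follows from (P3), because $\nu$ shifts $\Delta$ by $d_\Delta$ steps. In general let $\rho\in\Delta_1$ have the largest real exponent in the support. Then $Z(\mathfrak m)\subset Z(\Delta_1)\times\pi'$ with $\pi'=Z(\mathfrak m-\Delta_1)$.

Suppose an irreducible $P$-subrepresentation of $Z(\mathfrak m)$ embeds in the quotient in (P2). Its derivative has $\rho$ in its support, so $\rho\nu\in\supp Z(\mathfrak m)$ by (P3), which is impossible. Hence all irreducible $P$-subrepresentations lie in $(Z(\Delta_1)|_P)\times\pi'$. Conclude by (P2) and induction.
\end{proof}

Call a product $Z(\Delta_1)\times\cdots\times Z(\Delta_t)$ with good support \emph{$c$-rectangular} if $|\Delta_i|=cd_{\Delta_i}$ for all $i$.

\begin{lemma}\label{rect}
\textup{(i)} A $c$-rectangular representation of $G_{Kc}$ is of type $(K,c)$. Its $(K,c)$ constituent depends only on its support.

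\textup{(ii)} Let $c\geq2$ and let $Z(\mathfrak m)$ be a representation of $G_{Kc}$ with good support, depth $K$, and nonzero $c$-fold iterated $K$-th derivative. Then $|\Delta|=cd_\Delta$ for all $\Delta\in\mathfrak m$.
\end{lemma}
\begin{proof}
(i) The type follows from the Leibniz rule. The segments are recovered from the support by removing them successively from the top, and the composition factors of a product do not depend on its order.

(ii) By the Leibniz rule the nonvanishing forces $|\Delta|\le cd_\Delta$. Hence $\min(|\Delta|,d_\Delta)\geq|\Delta|/c$, with equality only if $|\Delta|=cd_\Delta$. Since $\sum k_\Delta|\Delta|/c=K$, Lemma~\ref{depth} gives equality for each $\Delta$.
\end{proof}

\subsection{Fourier coefficients}
Let $F$ be a number field. For an automorphic form $\varphi$ on $G_N(\A)$, let $\varphi_h$ be its constant term of type $(N-h,h)$ followed by the Whittaker coefficient on $G_h$. At a finite place this coefficient factors through the $h$-th derivative. The second part of the next lemma uses the idea of \cite[Theorem II.2.5]{KP}.

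\begin{lemma}\label{locglob}
Let $\E$ be an irreducible space of automorphic forms on $G_N(\A)$.

\textup{(i)} At every finite place $v$, the depth of $\E_v$ is the largest $h$ for which $\varphi\mapsto\varphi_h$ is nonzero on $\E$.

\textup{(ii)} If this depth is $N$ and almost all $\E_v$ have a unique Whittaker functional, then all of them do.
\end{lemma}
\begin{proof}
Fourier expansion along successive columns shows that $\varphi(1)=0$ if all $\varphi_h$ vanish on $P(\A)$. Let $S$ be a nonempty finite set of finite places and let $\xi\in\E_S$. Suppose all $\varphi_h$ vanish on $P(\A)$ for every $\varphi\in\xi\otimes\E^S$. These forms then vanish on $\GL_N(F)G_N(\A^S)$, which is dense. So $\xi=0$.

For (i), take $S=\{v\}$ and $0\ne\xi\in(\E_v)_{\rm bot}$. On $P(\A)$ only the coefficient indexed by the depth of $\E_v$ can survive, so it is nonzero. Coefficients of larger index vanish on all of $\E$.

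For (ii), choose $S$ outside which uniqueness holds; at complex places it is classical. The global Whittaker functional then factors as $\lambda_S\otimes\lambda^S$. If $\otimes_{v\in S}\E_v^{(N)}$ had dimension at least $2$, it would contain $w\ne0$ killed by $\lambda_S$. A nonzero $\xi\in\mathrm{ind}(\psi)\otimes w\subset\otimes_{v\in S}(\E_v)_{\rm bot}$ would contradict the first paragraph.
\end{proof}

\subsection{The first pole}
Let $\tau,\tau'$ be unitary cuspidal representations of $G_k(\A)$ and $G_{k'}(\A)$. Let $M(s)$ be the standard intertwining operator on $\tau\nu^{s/2}\times\tau'\nu^{-s/2}$. At a real point $s>0$ it has at most a simple pole, and none unless $\tau\cong\tau'$ \cite[IV.3.11--12]{MW2}. On vectors unramified outside $S$, by \cite{G},
\begin{equation}\label{GK}
M(s)=\frac{L^S(rs,\tau\times\wt{\tau}')}{L^S(rs+1,\tau\times\wt{\tau}')}\bigotimes_{v\in S}M_v(s).
\end{equation}
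Local standard intertwining operators have no zeros, as one sees on sections supported in the open cell.

\begin{lemma}\label{pole}
\textup{(i)} If $\tau\not\cong\tau'$, then $L^S(s,\tau\times\wt\tau')$ has no pole at any real $s>0$.

\textup{(ii)} The abscissa of convergence $l=l(\tau)$ of $\log L^S(s,\tau\times\wt\tau)$ is positive and independent of $S$. It is a simple pole of $L^S(s,\tau\times\wt\tau)$.

\textup{(iii)} For $\tau'=\tau$, every $M_v(s)$ is holomorphic at real $s\geq l/r$. At an unramified place, the eigenvalues of $t_{\tau_v}$ have absolute value less than $q_v^{l/2}$. At a complex place, $\tau_v=\chi_1\times\cdots\times\chi_k$ with all real exponents in $(-l/2r,l/2r)$.
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{GK} by moving to the left in steps of $1$.

Fix $S$. The series $L^S(s,\tau\times\wt\tau)$ and its logarithm have nonnegative coefficients, hence the same abscissa. By Cauchy's identity the coefficient of $q_v^{-ks}$ in the former is at least $|\det t_{\tau_v}|^2=1$. So $l\geq1/k$, and $l$ is a pole by Landau's theorem. By \eqref{GK} this pole is simple, and $M_v(s)$ is holomorphic at $l/r$ for $v\in S$.

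For $s>l/r$, take $\tau'=\tau\chi$, where $\chi$ is a Hecke character of finite order with $\chi_v=1$ and $\chi^{rk}\neq1$. The central characters show that $\tau'\not\cong\tau$, so $M(s)$ is holomorphic. After enlarging $S$, the $L$-functions in \eqref{GK} converge absolutely by Cauchy--Schwarz. Hence $M_v(s)$ is holomorphic.

If $v\in S$ is unramified and the largest eigenvalue has absolute value $q_v^e$, the local Gindikin--Karpelevich formula gives a pole of $M_v(s)$ at $2e/r$. Thus $2e<l$. This also proves independence of $S$.

At a complex place $\tau_v$ is unitary and generic, so $\tau_v=T_1\nu^{e_1}\times\cdots\times T_t\nu^{e_t}$ with unitary principal series $T_i$, $e_1>\cdots>e_t=-e_1$ and $T_t=T_1$. The first factor of $M_v(s)$ interchanges $T_t\nu^{e_t+s/2}$ and $T_1\nu^{e_1-s/2}$. At $s=2e_1$ it has a pole with scalar leading term, since $T_1\times T_1$ is irreducible. The remaining operator converges there and is nonzero. Hence $2e_1<l/r$.
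\end{proof}

\begin{theorem}\label{integer}
The number $l=l(\tau)$ is an integer. At some unramified place $v$, there is $\alpha$ such that all $\alpha q_v^i$ with $i\in[l]_1$ are eigenvalues of $t_{\tau_v}$.
\end{theorem}
The proof is given in Appendix~\ref{app}. From this section it uses only Lemma~\ref{pole}.

\subsection{The residual representations}\label{residual}
For supercuspidal $\rho$, let $\rho_c(\rho)$ be the Langlands quotient of the product of the $\rho\nu^x$, $x\in[rc]_{1/r}$, as in \cite[\S2.2]{K2}.

\begin{theorem}\label{speh}
Let $\tau$ be a unitary cuspidal representation of $G_k(\A)$ and $l=l(\tau)$. Then $l$ divides $k$ and $r$. Put $d=r/l$ and $K=kd$. For every $c\ge1$ there is an irreducible square-integrable automorphic representation $\E$ of $G_{Kc}(\A)$ with a nonzero $(K,c)$ Fourier coefficient and the following components.
\begin{enumerate}
\item[(a)] At a finite place, $\E_v$ is the $(K,c)$ constituent of a $c$-rectangular representation with support $\{\rho\nu^x:\rho\in\supp\tau_v,\ x\in[dc]_{1/d}\}$.
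\item[(b)] At an unramified place, $\E_v=\rho_c(\beta_1)\times\cdots\times\rho_c(\beta_{k/l})$ with unramified representations $\beta_i$ of $G_1$. Their parameters form a matrix $B_v$ with $t_{\tau_v}=\oplus_{i\in[l]_1}q_v^iB_v$. The eigenvalues of $B_v$ have absolute values in $(q_v^{-1/2},q_v^{1/2})$.
\item[(c)] At a complex place, $\E_v$ is the product of the characters $(\chi_i\circ\det)\nu^x$ of $\GL_c(\C)$, for $i\le k$ and $x\in[d]_{1/d}$. It is of type $(K,c)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{good}
Every supercuspidal representation $\rho$ of $G_k$ is good, and $d_\rho$ divides $r$. The representation $\rho_c(\rho)$ is $c$-rectangular, hence of type $(rk,c)$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{speh} and \ref{good}]
\emph{Step 1: residues.} We follow Jacquet \cite{J}. Put $s_0=l/r$. Consider the Eisenstein series induced from $\tau\nu^{\lambda_1}\otimes\cdots\otimes\tau\nu^{\lambda_j}$ near $\lambda=[j]_{s_0}$. By Lemma~\ref{pole} its singularities there are simple and lie on the hyperplanes $\lambda_a-\lambda_{a+1}=s_0$. Let $\E_j$ be the space of residues along all of these.

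Only the longest permutation contributes to the cuspidal constant term of such a residue. Its contribution is nonzero by the product formula analogous to \eqref{GK}, and its exponent is negative. So $\E_j$ is a nonzero square-integrable quotient of the induced representation. The same computation shows that the normalized constant term of type $(kj-h,h)$ vanishes unless $h=ki$, and then it embeds $\E_j$ in
\begin{equation}\label{const}
\E_{j-i}\nu^{-is_0/2}\otimes\E_i\nu^{(j-i)s_0/2}.
\end{equation}

At an unramified or complex place, Lemma~\ref{pole}(iii) shows that the induced representation is a quotient of a standard module. Every irreducible summand of $\E_j$ therefore has the Langlands quotient as its component; at an unramified place this is the unramified constituent. By Lemma~\ref{locglob}(i) all summands have the same depth.

\emph{Step 2: the depth.} At the place given by Theorem~\ref{integer}, the support of $\E_j$ contains a segment of length $jl$. One of the pairwise unlinked segments of the local component is then at least this long, so $\E_j$ is not generic when $jl>r$. Since $\E_1=\tau$ is generic, there is a largest $d$ for which $\E_d$ is generic. By \eqref{const}, $\E_j$ has depth $K=kd$ for all $j\geq d$.

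Let $\sigma=Z(\Delta_1)\times\cdots\times Z(\Delta_t)$ be an unramified component of $\E_{d+1}$, and let $e_i$ be the real exponent of the center of $\Delta_i$. The highest derivative $\sigma^{(K)}$ deletes the segments of length at most $r$. It shortens the others by $r$, which moves their centers by $-1/2$. As $\sigma$ is Hermitian, $\sum_ie_i\max(|\Delta_i|-r,0)=0$. Hence $\nu^{1/2}\sigma^{(K)}$ has unitary central character. By \eqref{const}, $\sigma^{(K)}$ maps onto $\tau_v\nu^{-ds_0/2}$. Therefore $ds_0=1$, that is, $dl=r$.

\emph{Step 3: local components.} For $c\geq2$ let $\E$ be an irreducible summand of $\E_{dc}$. By \eqref{const} the $c$-fold iterate of $\varphi\mapsto\varphi_K$ is nonzero on $\E$. This is a degenerate Whittaker coefficient for the orbit $(K^c)$, so the $(K,c)$ coefficient is nonzero as well (\cite{GGS}; cf.\ \cite[\S2.4]{K1}). Lemmas~\ref{locglob}(i) and \ref{rect} give (a) at every place where $\tau_v$ has good support.

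For $c=1$, apply $\varphi\mapsto\varphi_K$ to a summand of $\E_{2d}$, and let $\E\subset\E_d$ be an irreducible summand of the image twisted by $\nu^{1/2}$. Then $\E$ is generic. At the same places, $\E_v\nu^{-1/2}$ is a subquotient of the highest derivative of a $2$-rectangular representation. That derivative is $1$-rectangular, so (a) again holds.

Unramified places have good support. There $\E_v$ is a product of $K/r=k/l$ segments of length $rc$, so $l$ divides $k$. Since $[rc]_1=[dc]_l+[l]_1$, comparison of supports gives $t_{\tau_v}=\oplus_iq_v^iB_v$. The bound on $B_v$ follows from Lemma~\ref{pole}(iii). This proves (b).

At a complex place, the $K$ characters $\chi_i\nu^x$ with $x\in[d]_{1/d}$ form a Hermitian set. Their exponents lie in $(-\frac12,\frac12)$ by Lemma~\ref{pole}(iii), so they induce a unitary generic representation of $\GL_K(\C)$. Since $[dc]_{1/d}=[d]_{1/d}+[c]_1$, the component $\E_v$ is its linear Speh representation of length $c$. Now (c) follows from \cite{MW1,CFK}.

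\emph{Step 4: all supercuspidals are good.} We may assume $\rho$ is unitary, and choose $\tau$ with $\tau_v=\rho$ by Lemma~\ref{glob}. The $v$-component of $\E_j$ is the Langlands quotient of the product of the $\rho\nu^x$, $x\in[j]_{1/d}$. If $a=ds_\rho$ were not an integer, this product would be irreducible and hence generic for every $j$, contrary to Step 2.

So $a$ is an integer. The Langlands quotient is a product of $a$ unlinked segments, each of length $j/a$ when $a\mid j$. Its depth is then $ka\min(j/a,d_\rho)$, and taking $j$ large gives $ad_\rho=d$. Thus $d_\rho s_\rho=1$, and $d_\rho$ divides $r$.

For $j=d$ the component is a product of twists of $Z_{d_\rho}(\rho)$. Lemma~\ref{locglob}(ii), applied to the representation $\E$ with $c=1$, shows that its Whittaker functional is unique. So $\rho$ is good, and (a) holds at all finite places. Finally, $\rho_c(\rho)$ is a product of $r/d_\rho$ unlinked segments of length $cd_\rho$.
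\end{proof}

\begin{example}
The case $l>1$ occurs, through the cuspidal theta functions studied by Gelbart and Piatetski-Shapiro. Let $m=4$ and $k=2$. The preimage of $\SL_2$ in $G_2$ is the metaplectic double cover, on which a theta function that is odd at two places is a cusp form. Extend it to $G_2(\A)$ using a cutoff in the determinant, and decompose the result. This gives a cuspidal $\tau$ whose restriction contains the even Weil representation at almost every place. The eigenvalues of $t_{\tau_v}$ have ratio $q_v$, so
\[L^S(s,\tau\times\wt\tau)=\zeta^S(s-1)\zeta^S(s)^2\zeta^S(s+1)\]
and $l(\tau)=2$. The example is not used below.
\end{example}

\section{The doubling integrals}

\subsection{The integrals}
Let $G=\Sp_{2n}$ and $c=2n$, or $G=\GL_n$ and $c=n$. We write the formulas for $\Sp_{2n}$. For $\GL_n$ the conventions of \cite[\S4.3]{K2} apply: $\tau$ is replaced by $\tau\otimes\wt\tau$, and $L(s,\pi\times\tau)$ by $L(s,\pi\times\tau)L(s,\wt\pi\times\tau)$. Factors in square brackets occur only for $G=\Sp_{2n}$ and odd $m$.

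Let $\pi$ be an irreducible representation of $G^{(m)}$ over a local field, and let $\omega$ be a matrix coefficient of $\pi^\vee$. Let $\theta$ be of type $(K,c)$ with $r\mid K$, and let $W_\psi(\theta)$ be its model. Let $f$ be a section of the representation of $\Sp_{2Kc}^{(m)}$ induced from $\nu^{(s-1/2)/r}W_\psi(\theta)$. In the notation of \cite[\S4]{K2}, the doubling integral is
\[Z(s,\omega,f)=\int_G\int_{U_0}\omega(\langle g,1\rangle)f(s,\langle\delta u,1\rangle\,{}^\iota\langle\mathfrak e_2(g),1\rangle)\psi_U(u)\,du\,dg.\]
Let $M^*(s)$ be the intertwining operator normalized as in \cite[\S4.2]{K2}.

\begin{proposition}[\cite{K1,K2,GK}]\label{doubling}
\textup{(i)} There is a unique nonzero meromorphic function $\Gamma(s,\pi,\theta,\psi)$ such that
\[Z(1-s,\omega,M^*(s)f)=\Gamma(s,\pi,\theta,\psi)Z(s,\omega,f).\]
Twisting $\theta$ by $\nu^x$ replaces $s$ by $s+rx$.

\textup{(ii)} If $\theta_i$ is of type $(K_i,c)$ with $r\mid K_i$, then
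$\Gamma(s,\pi,\theta_1\times\theta_2,\psi)=\prod_i\Gamma(s,\pi,\theta_i,\psi)$.

\textup{(iii)} Let $\pi$ be cuspidal. Let $\E$ be irreducible and square-integrable, with a nonzero $(K,c)$ coefficient and all components of type $(K,c)$. Suppose that outside a sufficiently large $S$, $\E_v$ is a product $\rho_c(\beta_1)\times\cdots\times\rho_c(\beta_{K/r})$ whose parameter $B_v$ satisfies the bounds in Theorem~\ref{speh}(b). Then
\begin{equation}\label{feB}
L^S(s,\pi\times B)=\left[\frac{L^S(s,B)}{L^S(1-s,B^{-1})}\right]\prod_{v\in S}\Gamma(s,\pi_v,\E_v,\psi_v)\,L^S(1-s,\wt\pi\times B^{-1}).
\end{equation}
\end{proposition}
\begin{proof}
In \cite{K2} these statements are written for the conjectural representations $\rho_c(\tau)$ and $\E_\tau$. We indicate why the proofs apply under the stated hypotheses.

Part (i) follows from \cite[Theorem 3.1]{GK} and the uniqueness theorem of \cite[\S4.2]{K2}. Both use only the type of $\theta$.

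For (ii), the argument of \cite[\S5.4]{K2} realizes the model of $\theta_1\times\theta_2$ by a Jacquet integral. It then writes $Z$ as a unipotent integral of the doubling integral for one factor, and factors $M^*$ into three normalized operators. These manipulations involve Weyl elements and unipotent subgroups, and depend only on $K_1$, $K_2$ and $c$.

For (iii), the unfolding \cite[Theorems 64, A.3]{K1} uses only the type of $\E$; see also \cite{C}. The unramified integrals are computed in \cite[Theorems 66, 87]{K1}. The functional equation of the Eisenstein series and the product formula for the normalizing factors then give \eqref{feB}, as in \cite[\S5.9]{K2}. At the places of $S$ this uses only (i).
\end{proof}

Over $\C$ these are the linear factors of \cite{CFK}, and no divisibility by $r$ is needed in (i) and (ii).

Let $\eta(\theta,a)$ be the scalar by which $\langle aI_{Kc},1\rangle$ acts on the $(K,c)$ functional of $\theta$. It is multiplicative in products, by the Jacquet integral. Over a non-archimedean field, the model of the $(K,c)$ constituent $\theta_0$ of $\theta$ is a subspace of $W_\psi(\theta)$. The equations defining $M^*$, $\Gamma$ and $\eta$ restrict to it. Hence
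\begin{equation}\label{constituent}
\Gamma(s,\pi,\theta,\psi)=\Gamma(s,\pi,\theta_0,\psi),\qquad \eta(\theta,a)=\eta(\theta_0,a).
\end{equation}

\subsection{The $\gamma$-factor}
Let $\tau$ be an irreducible representation of $G_k$. If $F$ is non-archimedean and $\supp\tau=\{\tau_1,\ldots,\tau_t\}$, put
\[R_c(\tau)=\rho_c(\tau_1)\times\cdots\times\rho_c(\tau_t).\]
By Theorem~\ref{good} it is $c$-rectangular, of type $(rk,c)$. If $F=\C$, assume $\tau=\chi_1\times\cdots\times\chi_k$ is generic. Let $R_c(\tau)$ be the product of the characters $(\chi_i\circ\det)\nu^x$ of $\GL_c(\C)$, $x\in[r]_{1/r}$, as in \cite{K2}. Put $\eta_\tau=\eta(R_1(\tau),\cdot)$. Then $\eta(R_c(\tau),\cdot)=\eta_\tau^c$ by \cite[\S2.2]{K2}.

Let $\gamma(s,\tau,\psi)$ be the standard factor of \cite[\S3.3]{K2}. It involves only a twist by $G_1$, so its multiplicativity and its crude functional equation hold unconditionally. Define
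\begin{align}
\gamma(s,\pi\times\tau,\psi)&=\vartheta(s,\pi,\tau)\,[\gamma(s,\tau,\psi)]\,\Gamma(s,\pi,R_c(\tau),\psi),\label{def}\\
\vartheta(s,\pi,\tau)&=\pi(-1)^{rk}\tau(-1)^{rn}\tau(r^r)^{-2n}\eta_\tau(2)^{-2n}|2r|^{-2kn(s-1/2)}.\nonumber
\end{align}
For $\GL_n$, omit $\eta_\tau(2)$ and replace $|2r|$ by $|r|$. For $\Sp_0$ the factor is $[\gamma(s,\tau,\psi)]$ by convention. Let $n'=2n+1$ for odd $m$ and $n'=2n$ for even $m$.

\begin{theorem}\label{main}
The factors \eqref{def} have the following properties.
\begin{enumerate}
\item Unramified twisting: $\gamma(s,\pi\times\tau\nu^x,\psi)=\gamma(s+rx,\pi\times\tau,\psi)$.
\item Multiplicativity: if $\pi$ is a quotient of the representation induced from an irreducible $\sigma_1\otimes\cdots\otimes\sigma_a\otimes\pi'$, then
\[\gamma(s,\pi\times\tau,\psi)=\gamma(s,\pi'\times\tau,\psi)\prod_i\gamma(s,\sigma_i\times(\tau\otimes\wt\tau),\psi).\]
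If $\tau$ is a subquotient of a product of irreducible representations $\tau_j$ (over $\C$, is equal to it), then $\gamma(s,\pi\times\tau,\psi)=\prod_j\gamma(s,\pi\times\tau_j,\psi)$.
\item Unramified data: $\gamma(s,\pi\times\tau,\psi)=L(1-s,\wt\pi\times\wt\tau)/L(s,\pi\times\tau)$.
\item Dependence on $\psi$: with $\varepsilon\otimes1$ the representation of $G_1$ from \cite[\S3.3]{K2},
\[\gamma(s,\pi\times\tau,\psi_b)=\eta_\tau(b)^{2n}[\tau(b^r)\eta_{\varepsilon\otimes1}(b)^k]\,|b|^{kn'(s-1/2)}\gamma(s,\pi\times\tau,\psi).\]
\item Duality and functional equation: the factor is unchanged by $\pi\mapsto\wt\pi$, and
\[\gamma(s,\pi\times\tau,\psi)\gamma(1-s,\wt\pi\times\wt\tau,\psi^{-1})=1.\]
\item For $G=\GL_n$ and supercuspidal $\tau$ (or $k=1$), the factor is the product of the Rankin--Selberg factors of \cite[\S3]{K2} for $\pi\times\tau$ and $\wt\pi\times\tau$.
\item Over $\C$ it is the Artin factor specified in \cite[\S4.3]{K2}.
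\item Crude functional equation: for all cuspidal $\pi$ and $\tau$, and any finite set $S$ outside which all data are unramified,
\[L^S(s,\pi\times\tau)=\prod_{v\in S}\gamma(s,\pi_v\times\tau_v,\psi_v)\,L^S(1-s,\wt\pi\times\wt\tau).\]
\end{enumerate}
For both $\Sp_{2n}$ and $\GL_n$, properties \textup{(2)}, \textup{(4)}, \textup{(8)} and the case $n=k=1$ of \textup{(6)} determine the factors over every local field.
\end{theorem}

\section{Proof of Theorem~\ref{main}}

\subsection{Uniqueness}
Consider two families with these properties. By (2) and (6) they agree when $\pi$ and $\tau$ are subquotients of principal series. By (2) it remains to treat supercuspidal $\pi$ and $\tau$ over a non-archimedean field $F_v$.

Globalize both by Lemma~\ref{glob}. The two families agree at every place other than $v$, including all those dividing $m$. By (8) they agree at $v$ for one additive character, and by (4) for all.

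\subsection{The local properties}\label{localprops}
For $F=\C$ the factor is that of \cite{K2}, whose treatment reduces to the linear theory. For supercuspidal $\tau$, \eqref{def} is again the definition of \cite{K2}. For such $\tau$, the conjectures enter the local proofs in \cite[\S\S3--5]{K2} only through the assertion that $\rho_j(\tau)$ and $\rho_j(\wt\tau)$ are of type $(rk,j)$ for all $j$. This is Theorem~\ref{good}. Thus (1), the first identity of (2), and (3)--(7) hold in these cases.

For general $\tau$, all three factors in \eqref{def} are multiplicative over $\supp\tau$; for $\Gamma$ this is Proposition~\ref{doubling}(ii). Hence
\[\gamma(s,\pi\times\tau,\psi)=\prod_{\rho\in\supp\tau}\gamma(s,\pi\times\rho,\psi).\]
This gives the second identity of (2). The other local properties follow by taking products.

\subsection{Crude functional equation}
By (1) we may assume $\tau$ is unitary. For $G=\GL_n$ we may also assume $\pi$ is unitary, since by (2) and (6) both sides are meromorphic in a twist $\pi\nu^x$. By (3) we may enlarge $S$.

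Take $l$, $\E$ and $B$ from Theorem~\ref{speh}. Let $\Theta_v$ be the product of the $\E_v\nu^{i/r}$, $i\in[l]_1$. It is of type $(rk,c)$. We claim that
\begin{equation}\label{compare}
\prod_{i\in[l]_1}\Gamma(s+i,\pi_v,\E_v,\psi_v)=\Gamma(s,\pi_v,R_c(\tau_v),\psi_v),\qquad
\eta(\E_v,a)^l=\eta_{\tau_v}(a)^c.
\end{equation}
The left sides are the invariants $\Gamma$ and $\eta$ of $\Theta_v$.

At a finite place, $\Theta_v$ is a subquotient of a $c$-rectangular representation, by Theorem~\ref{speh}(a). Its support is that of $R_c(\tau_v)$, because $[dc]_{1/d}+[l]_{1/r}=[rc]_{1/r}$. By Lemma~\ref{rect}(i) the two have the same $(rk,c)$ constituent, and \eqref{constituent} applies. At a complex place, $\Theta_v$ and $R_c(\tau_v)$ are products of the same characters, because $[d]_{1/d}+[l]_{1/r}=[r]_{1/r}$. This proves \eqref{compare}.

Multiply the identities \eqref{feB} at the points $s+i$, $i\in[l]_1$. Since $t_{\tau_v}=\oplus_iq_v^iB_v$, we obtain
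\[L^S(s,\pi\times\tau)=\left[\frac{L^S(s,\tau)}{L^S(1-s,\wt\tau)}\right]\prod_{v\in S}\Gamma(s,\pi_v,R_c(\tau_v),\psi_v)\,L^S(1-s,\wt\pi\times\wt\tau).\]
The quotient in brackets equals $\prod_{v\in S}\gamma(s,\tau_v,\psi_v)$.

It remains to see that $\prod_{v\in S}\vartheta(s,\pi_v,\tau_v)=1$ for large $S$. The central characters and absolute values satisfy product formulas by automorphy. So do the $\eta(\E_v,2)$, because the nonzero global $(K,c)$ coefficient is invariant under the rational matrix $2I_{Kc}$ (cf.\ \cite[\S3.1]{K2}). By \eqref{compare} the same holds for $\eta_{\tau_v}(2)^{2n}$ when $G=\Sp_{2n}$. This proves (8).\qed

\section{$L$- and $\epsilon$-factors}

With Theorem~\ref{main} available, the definitions of \cite{Sh2} and \cite[\S6]{K2} apply. For tempered non-archimedean data, $L(s,\pi\times\tau)^{-1}$ is the polynomial in $q^{-s}$ with constant term $1$ whose zeros are those of $\gamma(s,\pi\times\tau,\psi)$. By (4) and (5),
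\begin{equation}\label{eps}
\gamma(s,\pi\times\tau,\psi)=\epsilon(s,\pi\times\tau,\psi)\frac{L(1-s,\wt\pi\times\wt\tau)}{L(s,\pi\times\tau)}
\end{equation}
with $\epsilon$ a monomial in $q^{-s}$.

For general linear groups use the same recipe, with the Rankin--Selberg $\gamma$-factors extended multiplicatively from supercuspidal $\tau$. For arbitrary data take products over the Langlands data, and over $\C$ take Artin's factors. Then \eqref{eps} always holds, by (1), (2), (6) and (7). For unramified data one recovers the Satake $L$-factor and $\epsilon=1$.

\begin{theorem}\label{complete}
Let $\pi$ and $\tau$ be cuspidal representations of $\Sp_{2n}^{(m)}(\A)$ and $\GL_k^{(m)}(\A)$. The product $L(s,\pi\times\tau)=\prod_vL(s,\pi_v\times\tau_v)$ converges for $\Real(s)\gg0$ and is meromorphic on $\C$. It satisfies $L(s,\pi\times\tau)=\epsilon(s,\pi\times\tau)L(1-s,\wt\pi\times\wt\tau)$.
\end{theorem}
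\begin{proof}
The partial $L$-function converges and continues by \cite{G}. Insert \eqref{eps} into Theorem~\ref{main}(8).
\end{proof}

\appendix
\section{The first pole of $L^S(s,\tau\times\wt\tau)$ is an integer}\label{app}

For $r=1$, Theorem~\ref{integer} follows from \cite{JS}, so assume $r>1$. Fix a prime $p>r\cdot k!$ and a Hecke character $\chi$ of order $p$. Let $\Sigma$ be the set of finite places with $\chi_v=1$. Two representations \emph{agree on $\Sigma$} if their Satake parameters coincide at almost all $v\in\Sigma$.

\begin{proposition}\label{lift}
Every unitary cuspidal representation $\tau$ of $G_k(\A)$ agrees on $\Sigma$ with a representation $\Pi$ of $\GL_k(\A)$ unitarily induced from the discrete spectrum of a Levi subgroup.
\end{proposition}
We prove this by induction on $k$, keeping $p$ and $\chi$ fixed.

\subsection{Dirichlet series}
For families $X,Y$ of Satake parameters put
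\[D(s;X,Y)=\sum_v\sum_{j\geq1}\frac{\tr X_v^j\ \overline{\tr Y_v^j}}{jq_v^{js}}.\]
A subscript restricts the range of summation. By Lemma~\ref{pole}(iii), and by \cite{JS} for linear groups, omitting finitely many places does not affect the statements below. Orthogonality of characters gives
\begin{equation}\label{orth}
\frac1p\sum_{a\bmod p}D(s;X\otimes\chi^a,Y)=D_\Sigma(s;X,Y)+D_{v\notin\Sigma,\,p\mid j}(s;X,Y).
\end{equation}

\begin{lemma}\label{mass}
\textup{(i)} Let $\tau$ be unitary cuspidal of rank at most $k$, on the covering or on the linear group (where $l(\tau)=1$). Put $\Lambda(s)=-\log(s-l(\tau))$. As $s\downarrow l(\tau)$,
\[D_{p\mid j}(s;\tau,\tau)=o(\Lambda(s)),\qquad D_\Sigma(s;\tau,\tau)\sim\Lambda(s)/p.\]
\textup{(ii)} Let $\Pi$ be induced from $\Pi_i\nu^{-e_i}$, with $\Pi_i$ linear unitary cuspidal of rank at most $k$ and $e_i\in\R$. Then $D_\Sigma(s;\Pi,\Pi)$ has abscissa $1+2\max e_i$.
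\end{lemma}
\begin{proof}
(i) Let $\Xi$ be a finite group of Hecke characters of exponent $p$. For $1\neq\xi\in\Xi$, the family $t_\tau\otimes\xi$ belongs to a twist of $\tau$, since $p\nmid r$. This twist has a different central character. So $\Real D(s;t_\tau\otimes\xi,t_\tau)$ is bounded above, by Lemma~\ref{pole}(i) or \cite{JS}. Averaging over $\Xi$ gives $D_{p\mid j}\le\Lambda/|\Xi|+O(1)$, and $\Xi$ can be arbitrarily large.

For $\Xi=\langle\chi\rangle$, the product of the $p$ corresponding $L$-functions is at least $1$ for $s>l(\tau)$. One factor has a simple pole at $l(\tau)$. The others are holomorphic there and form conjugate pairs, so none of them can vanish. Now use \eqref{orth}.

(ii) Convergence to the right of $1+2\max e_i$ is clear. For the sum of those $\Pi_i$ with maximal $e_i$, divergence at this point follows from \eqref{orth}, part (i), and the nonvanishing of Rankin--Selberg $L$-functions at $1$ \cite{JS,Sh1}. The series for the other $\Pi_i$ converge there. Conclude by Minkowski's inequality.
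\end{proof}

Proposition~\ref{lift} implies Theorem~\ref{integer}. Indeed, by \cite{MW1} the representation $\Pi$ is induced from Speh representations. If $l'$ is their largest length, then $\max e_i=(l'-1)/2$, and Lemma~\ref{mass} gives $l(\tau)=l'$. The Speh representation of length $l'$ supplies the required eigenvalues.

\begin{lemma}\label{isolate}
Assume Proposition~\ref{lift} in ranks less than $k$. Suppose $\tau$ agrees on $\Sigma$ with $Y=\tau_1\nu^{-e_1/r}\times\cdots\times\tau_t\nu^{-e_t/r}$, where the $\tau_i$ are unitary cuspidal and $e_i\in\R$. Then $t=1$ and $Y\cong\tau\chi^a$ for some $a$.
\end{lemma}
\begin{proof}
First, $l(\tau)=\max(l(\tau_i)+2e_i)$. For $t=1$ this is Lemma~\ref{mass}(i). For $t>1$, replace each $\tau_i$ on $\Sigma$ by a linear representation and use Lemma~\ref{mass}(ii).

Hence $D(s;Y,Y)=O(\Lambda(s))$ as $s\downarrow l(\tau)$. In \eqref{orth} with $X=t_\tau$, the last term is $o(\Lambda)$ by Cauchy--Schwarz, while $D_\Sigma\sim\Lambda/p$. So some $L^S(s-e_i,\tau\chi^a\times\wt\tau_i)$ has a pole at $s=l(\tau)$. Since $l(\tau)-e_i>0$, Lemma~\ref{pole}(i) gives $\tau_i\cong\tau\chi^a$. Thus $t=1$ and $e_1=0$.
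\end{proof}

\subsection{Matching functions}
From now on $G=\GL_k$ and $\wt G=G_k$. Test functions on $\wt G$ are anti-genuine. This subsection adapts \cite{FK} and \cite[Appendix]{F} to $\wt G$.

By block compatibility, the cocycle of $\wt G$ is cohomologous to $\sigma_k^2(\det,\det)_m^{-1}$, where $\sigma_k$ is the Kazhdan--Patterson cocycle (see \cite[\S1.4]{K2}). By \cite[Proposition 0.1.5]{KP}, the commutator on a maximal torus $E^*$ is therefore $(x,y)_{m,E}^{-2}$. So the lifts of $x$ are central in the preimage of $E^*$ exactly when $x\in E^{*r}$. Orbital integrals at other regular elements vanish.

Let $G'$ be the set of $\delta$ with $\delta^r$ regular semisimple. For $\delta\in G'(F_v)$ with a lift $\wt\delta$, define
\[\delta^*=u(\delta)\,\varsigma_v(\wt\delta)\,\wt\delta^{\,r}.\]
Here $\varsigma_v=1$ for odd $m$. For even $m$, $\varsigma_v$ is the $\pm1$-valued genuine character of the quotient $\GL_k^{(2)}$ given by the Weil factor; on the diagonal torus $\varsigma_v\langle t,1\rangle=\prod\gamma_\psi(t_i)$. The sign $u$ is $1$ for odd $r$. For even $r$,
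\[u(\delta)=\gamma_\psi(\det\delta)\prod_{\{i,j\}}(\delta_i\delta_j,\delta_i+\delta_j)_{2,F_{\{i,j\}}}.\]
The product runs over Galois orbits of unordered pairs of eigenvalues, and $F_{\{i,j\}}$ is the field of definition of the pair.

The element $\delta^*$ is independent of $\wt\delta$, and $\delta\mapsto\delta^*$ is continuous and commutes with conjugation. By reciprocity, for rational $\delta$ the product of the local $\delta^*$ is the rational lift of $\delta^r$. Since $-1$ is a square, $(xy,x+y)_2=(x,y)_2$. It follows that for diagonal $\delta$, the genuine character with parameters $\mu_i$ takes the value $\prod\mu_i(\delta_i)^r$ at $\delta^*$.

Let $I(\delta,f)$ be the orbital integral of $f$ at $\delta$, and $\wt I(\delta,\wt f)$ that of $\wt f$ at $\delta^*$. Both are normalized by the square root of the Weyl discriminant. Say that $f$ and $\wt f$ \emph{match} if these are equal on $G'$.

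Let $T(f)$ and $\wt T(\wt f)$ be the regular elliptic parts of the trace formulas modulo $A$. If the functions match everywhere and some $f_v$ is supported in $G'$, then with suitable measures on $A$,
\begin{equation}\label{ell}
T(f)=\wt T(\wt f).
\end{equation}
Indeed, an element $\gamma$ contributing on the right is everywhere locally an $r$-th power in the field $F[\gamma]\supset\mu_r$. So it has exactly $r$ roots there, and they are pairwise non-conjugate.

At a finite place, every $\wt f$ with regular semisimple support matches some $f$ supported on those $\delta$ for which $\delta^r$ is conjugate into the image of $\supp\wt f$. This holds because conjugation is submersive on the regular set.

At a complex place, the Mellin transform of $\delta\mapsto\wt I(\delta,\wt f)$ is supported on the characters $\mu^r$. There it is proportional to the trace of $\wt f$ on the principal series of $\mu$. By the trace Paley--Wiener theorem \cite{CD}, every $\K_\infty$-finite $\wt f_\infty$ matches a $\K_\infty$-finite $f_\infty$.

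Let $\Omega$ be minus the Casimir operator, shifted so that its eigenvalue is a quadratic form in the inducing character. On $\wt G$ multiply it by $r^2$. Let $\mathcal W$ be the algebra of functions $h$ for which $h(x^2)$ is Paley--Wiener. By Arthur's multiplier theorem \cite{A}, $h(\Omega)$ acts on $\K_\infty$-finite test functions, increasing the radius of the support by at most a constant depending on $h$. It preserves matching.

Call a finite place \emph{tame} if $\psi_v$ is unramified and the residue characteristic exceeds $2mk$. At such a place identify $\K=G(\mathcal O)$ with its splitting. For $\zeta\in\mu_r$ we have $(\zeta\delta)^*=\delta^*$. This is clear for odd $r$, and for even $r$ both $u(\delta)$ and $\wt\delta^{\,r}$ change by $(\zeta,\det\delta)_2$.

The Iwahori--Hecke algebras of $G$ and $\wt G$ at a tame place are isomorphic, compatibly with their Bernstein presentations and with Satake parameters \cite{Sa,Mc}. For strictly decreasing $\lambda\in\Z^k$, let $f_\lambda$ and $\wt f_\lambda$ be the corresponding Bernstein elements. They are supported over the Iwahori double cosets of $\varpi^\lambda$ and $\varpi^{r\lambda}$, whose elements are split with eigenvalues of valuations $\lambda$ and $r\lambda$. The trace of either on a module is $\sum z^\lambda$, summed over the weights $z$ of the module. These functions match: by the character formula for principal series, both normalized orbital integrals are $1$ if the eigenvalues of $\delta$ have valuations $\lambda$, and $0$ otherwise.

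\begin{lemma}\label{FL}
At a tame place, spherical functions with the same Satake transform match.
\end{lemma}
\begin{proof}
\emph{The units.} Write $F$ for the local field. We may assume $\delta\in\K$, so that $\delta^*=u(\delta)\delta^r$. On $\K$ the sign $u$ is multiplicative over the blocks of a Levi subgroup. By parabolic descent we may therefore assume that $E=F[\delta]$ is a field with $\mathcal O_E^*\subset\K$.

Let $\delta=\delta_s\delta_u$ be the topological Jordan decomposition. Put $y=\delta_u^r$, $F_1=F(\delta_s^r)$, $F_2=F(\delta_s)$ and $e=[F_2:F_1]$; note that $e\mid r$. Let $H_i$ be the centralizer of $F_i$. Conjugation by $h\in H_1$ multiplies a lift of $\delta_s^r$ by $\kappa(\det h)$, where $\kappa$ is an unramified character of $F_1^*$ of order $e$. Kazhdan's descent lemma gives, for the unit elements,
\[I(\delta)=I^{H_2}(\delta_u)=I^{H_2}(y),\qquad \wt I(\delta)=u(\delta)I^{H_1}_\kappa(y).\]
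The last integral is weighted by $\kappa\circ\det$.

Let $\phi$ generate $\mathrm{Gal}(F_2/F_1)$. Let $R_a$ be the valuation of the resultant of the characteristic polynomial of $y$ over $F_2$ and its $\phi^a$-conjugate. Waldspurger's fundamental lemma (\cite{W}; see \cite{HH} for the transfer factor) states that
\[\kappa(\varpi)^{\sum_{0\le a<b<e}R_{b-a}}\,I^{H_1}_\kappa(y)=I^{H_2}(y).\]
Since $R_a=R_{e-a}$, the factor is $1$ for odd $e$ and $(-1)^{R_{e/2}}$ for even $e$. We must show that it equals $u(\delta)$, and may assume $r$ is even.

A pair contributes to $u(\delta)$ only if $\delta_j\equiv-\delta_i$ in the residue field. Such pairs exist exactly when $e$ is even, and then $\phi^{e/2}\delta_s=-\delta_s$. Their orbits as ordered pairs correspond to the fields $L$ in $E\otimes_{F_2,\phi^{e/2}}E$. With $f(L/F_2)$ the residue degree,
\[R_{e/2}=\sum_Lf(L/F_2)\,\mathrm{val}_L(\delta_i+\delta_j).\]
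Two fields interchanged by $i\leftrightarrow j$ contribute an even number to this sum. They contribute $1$ to $u$, since $\delta_i\delta_j\equiv-\delta_i^2$ is then a square.

For a field fixed by $i\leftrightarrow j$, the extension $L/F_{\{i,j\}}$ is unramified quadratic. Its involution is nontrivial on $F_2$, so $f(L/F_2)$ is odd. Also $\delta_i\delta_j$ is a non-square unit of $F_{\{i,j\}}$, so the contribution to $u$ is $(-1)^{\mathrm{val}_L(\delta_i+\delta_j)}$. Hence $u(\delta)=(-1)^{R_{e/2}}$.

\emph{General spherical functions.} Let $v$ be the given place, and choose two other tame places $w,w'$. Take $\beta\in\mathrm{Mat}_k(\mathcal O_w)$ with residually irreducible characteristic polynomial. Let $\wt f_w$ be the function $1+\varpi X\mapsto\psi(\varpi^{-1}\tr\beta X)$ on the first congruence subgroup, extended anti-genuinely and by zero. Define $f_w$ in the same way with $r\beta$, and extend it to be invariant under the scalars $\mu_r$.

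Both are supercusp forms, since the reduction of $\beta$ lies in no proper parabolic subalgebra. They match: non-elliptic orbital integrals vanish, and $f_w(\delta)=\wt f_w(\delta^*)$ for elliptic $\delta$. Since $f_w(1)\neq0$, some regular orbital integral of $f_w$ is nonzero.

By weak approximation it suffices to prove matching at $v$ for those $\delta_0\in G'(F)$ which are elliptic at $w'$ and satisfy $I(\delta_0,f_w)\ne0$. Away from $v$ and $w$ choose matching functions, almost all of them units, whose contribution at $\delta_0$ is nonzero. At $w'$ take elliptic support so small that only the class of $\delta_0^r$ and its roots contribute for the given spherical pair at $v$. The $r$ roots contribute equally. It remains to prove \eqref{ell} for this pair.

For any functions at $v$, the simple trace formula identifies $T$ and $\wt T$ with the cuspidal traces. Identity \eqref{ell} holds for $(f_\lambda,\wt f_\lambda)$ at $v$, and still holds after applying any $h\in\mathcal W$. By Stone--Weierstrass it holds for each eigenvalue of $\Omega$ separately.

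For a fixed eigenvalue we obtain two finite linear combinations of simple Iwahori--Hecke modules with the same weights. For $\GL_k$, the weight multisets of the simple modules are linearly independent (cf.\ \cite[6.9]{Z}). The two combinations are therefore equal, and so are their traces on spherical functions. Summing over the eigenvalues gives \eqref{ell}.
\end{proof}

\subsection{Proof of Proposition~\ref{lift}}
After twisting we may assume that $\tau$ is trivial on $A$. Choose a tame place $w\notin\Sigma$ at which $\tau$ and $\chi$ are unramified. Let $S$ consist of $w$, the places that are not tame, and those where $\tau$ or $\chi$ ramifies.

\emph{The test function.} Choose a $\K_\infty$-finite $\wt f=\otimes\wt f_v$ with $\tr\tau(\wt f)\neq0$, equal to the unit outside $S$, as follows.

At a finite $v\in S\setminus\{w\}$, take regular semisimple support so close to $1$ that $\chi_v(\det g|_V)=1$ for each $g$ in the support and each $g$-stable subspace $V$. This is possible because characters are locally integrable \cite{L}.

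At $w$ take $\wt f_\lambda$ with $\lambda\equiv(1,\ldots,1,1-k)\pmod p$. Some such $\lambda$ gives a nonzero trace. Indeed, group the at most $k!$ weights $z$ according to $z^p$, and note that a nonempty sum of fewer than $p$ roots of unity of order dividing $p$ is nonzero.

Let $f$ be a matching function as above. Let $\mathcal A$ be the tensor product of $\mathcal W$ and the spherical Hecke algebras at the places of $\Sigma\setminus S$. For $a\in\mathcal A$, the functions $af$ and $a\wt f$ match by Lemma~\ref{FL}.

\emph{Only elliptic terms occur.} Let $\gamma\in G(F)$ be conjugate into $A\cdot\supp(af)$ or the image of $A\cdot\supp(a\wt f)$. Let $V\subset F^k$ be $\gamma$-stable. Then $\chi_v(\det\gamma|_V)=1$ for all $v\ne w$; for $f$ we use $p\nmid r$. By the product formula the same holds at $w$. Thus $\sum_{i\in J}\lambda_i\equiv0\pmod p$ for a set $J$ of size $\dim V$. This forces $V=0$ or $V=F^k$, so $\gamma$ is regular elliptic. (A similar use of the product formula, for absolute values, appears in \cite{FK2}.)

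Consequently $T(af)$ and $\wt T(a\wt f)$ are the integrals of the full automorphic kernels over the diagonal. They are equal by \eqref{ell}.

\emph{A multiplier.} Fix a level and finitely many $\K_\infty$-types accommodating $f$ and $\wt f$. Let $\mathcal H$ and $\wt{\mathcal H}$ be the closed subspaces of the two $L^2$-spaces generated by the corresponding vectors under the groups at $S$. Each representation in their spectral decompositions \cite{MW2} has a parameter, consisting of its $\Omega$-eigenvalue and its Satake parameters on $\Sigma\setminus S$. Let $x$ be the parameter of $\tau$.

Let $\wt{\mathcal H}_0$ be the finite sum of the cuspidal representations with parameter $x$. By Lemma~\ref{isolate} each is isomorphic to some $\tau\chi^i$. Since $\chi\circ\det=1$ on $\supp\wt f$,
\begin{equation}\label{nonzero}
\tr(\wt f\mid\wt{\mathcal H}_0)\text{ is a positive multiple of }\tr\tau(\wt f)\neq0.
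\end{equation}

When the $\Omega$-eigenvalue is bounded, only finitely many families of induced representations occur, and their continuous parameters are bounded. So a limit of parameters of $\wt{\mathcal H}_0^\perp$ comes either from a cuspidal representation in that space or from a representation induced from cuspidal data on a proper Levi subgroup. By Lemma~\ref{isolate} it is not $x$. Likewise, a limit of parameters of $\mathcal H$ comes from a representation $\Pi$ as in the proposition.

Suppose that no such $\Pi$ agrees with $\tau$ on $\Sigma$. By Stone--Weierstrass there is $a\in\mathcal A$ with $a(x)=1$ and with operator norm at most $1/2$ on both $\mathcal H$ and $\wt{\mathcal H}_0^\perp$.

\emph{The contradiction.} Let $g$ lie in a Siegel set, with diagonal part $t$. The supports of $a^jf$ and $a^j\wt f$ have adelic size $e^{O(j)}$. An elliptic rational matrix has a nonzero entry in each lower left block. By the product formula, the kernels of these functions therefore vanish at $(g,g)$ unless all $|t_i/t_{i+1}|\le e^{O(j)}$.

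Counting rational matrices shows that the kernel of a fixed test function is $O(\delta_B(t))$ at $(g,g)$, where $\delta_B$ is the modulus character of the Borel subgroup. Write $f$ and $\wt f$ as finite sums of convolutions (Dixmier--Malliavin) and apply Cauchy--Schwarz. The kernel of $a^jf$, and that of $a^j\wt f$ on $\wt{\mathcal H}_0^\perp$, are then $O(2^{-j}\delta_B(t))$ at $(g,g)$.

The integral of $\delta_B(t)$ over the truncated Siegel set is $O(j^{k-1})$, and the kernel on $\wt{\mathcal H}_0$ is integrable and independent of $j$. Hence, as $j\to\infty$,
\[T(a^jf)\longrightarrow0,\qquad \wt T(a^j\wt f)\longrightarrow\tr(\wt f\mid\wt{\mathcal H}_0).\]
This contradicts \eqref{ell} and \eqref{nonzero}. Proposition~\ref{lift} and Theorem~\ref{integer} follow.\qed

\begin{thebibliography}{GWZ}
\bibitem[A]{A} J. Arthur, \emph{A Paley--Wiener theorem for real reductive groups}, Acta Math. 150 (1983).
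\bibitem[BZ]{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. ENS 10 (1977).
\bibitem[C]{C} Y. Cai, \emph{Twisted doubling integrals for Brylinski--Deligne extensions of classical groups}, arXiv:1912.08068.
\bibitem[CFK]{CFK} Y. Cai, S. Friedberg and E. Kaplan, \emph{Doubling constructions}, arXiv:1802.02637 (the version cited in \cite{K2}).
\bibitem[CD]{CD} L. Clozel and P. Delorme, \emph{Le th\'eor\`eme de Paley--Wiener invariant pour les groupes de Lie r\'eductifs}, Invent. Math. 77 (1984).
\bibitem[F]{F} Y. Flicker, \emph{On the symmetric square. Unit elements}, Pacific J. Math. 175 (1996).
\bibitem[FK]{FK} Y. Flicker and D. Kazhdan, \emph{Metaplectic correspondence}, Publ. Math. IHES 64 (1986).
\bibitem[FK2]{FK2} Y. Flicker and D. Kazhdan, \emph{A simple trace formula}, J. Analyse Math. 50 (1988).
\bibitem[G]{G} F. Gao, \emph{The Langlands--Shahidi $L$-functions for Brylinski--Deligne extensions}, Amer. J. Math. 140 (2018).
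\bibitem[GWZ]{GWZ} F. Gao, R. Wang and J. Zou, \emph{Wavefront sets for genuine representations of GL-covers of Kazhdan--Patterson or Savin types}, arXiv:2604.01585.
\bibitem[GGS]{GGS} R. Gomez, D. Gourevitch and S. Sahi, \emph{Generalized and degenerate Whittaker models}, Compos. Math. 153 (2017); \emph{Whittaker supports for representations of reductive groups}, Ann. Inst. Fourier 71 (2021).
\bibitem[GK]{GK} D. Gourevitch and E. Kaplan, \emph{Multiplicity one theorems for the generalized doubling method}, with an appendix by A. Aizenbud and D. Gourevitch, arXiv:1909.08382.
\bibitem[H]{H} G. Henniart, \emph{La conjecture de Langlands locale pour $\GL(3)$}, M\'em. SMF 11--12 (1984).
\bibitem[HH]{HH} G. Henniart and R. Herb, \emph{Automorphic induction for $\GL(n)$ (over local non-archimedean fields)}, Duke Math. J. 78 (1995).
\bibitem[J]{J} H. Jacquet, \emph{On the residual spectrum of $\GL(n)$}, Lecture Notes in Math. 1041 (1984).
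\bibitem[JS]{JS} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic representations I, II}, Amer. J. Math. 103 (1981).
\bibitem[K1]{K1} E. Kaplan, \emph{Doubling constructions and tensor product $L$-functions: coverings of the symplectic group}, arXiv:1902.00880 (numbering as cited in \cite{K2}).
\bibitem[K2]{K2} E. Kaplan, \emph{Doubling constructions: the complete $L$-function for coverings of the symplectic group}, arXiv:2001.08186.
\bibitem[KLZ]{KLZ} E. Kaplan, E. Lapid and J. Zou, \emph{Classification of irreducible representations of metaplectic covers of the general linear group over a non-archimedean local field}, arXiv:2206.14731.
\bibitem[KP]{KP} D. Kazhdan and S. Patterson, \emph{Metaplectic forms}, Publ. Math. IHES 59 (1984).
\bibitem[L]{L} W.-W. Li, \emph{La formule des traces pour les rev\^etements de groupes r\'eductifs connexes II}, Ann. Sci. ENS 45 (2012).
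\bibitem[Mc]{Mc} P. McNamara, \emph{Principal series representations of metaplectic groups over local fields}, Progr. Math. 300 (2012).
\bibitem[MW1]{MW1} C. M{\oe}glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. ENS 22 (1989).
\bibitem[MW2]{MW2} C. M{\oe}glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.
\bibitem[Sa]{Sa} G. Savin, \emph{Local Shimura correspondence}, Math. Ann. 280 (1988); \emph{A nice central extension of $\GL_r$}, preprint.
\bibitem[Sh1]{Sh1} F. Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. 103 (1981).
\bibitem[Sh2]{Sh2} F. Shahidi, \emph{A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups}, Ann. of Math. 132 (1990).
\bibitem[Su]{Su} T. Suzuki, \emph{Distinguished representations of metaplectic groups}, Amer. J. Math. 120 (1998).
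\bibitem[W]{W} J.-L. Waldspurger, \emph{Sur les int\'egrales orbitales tordues pour les groupes lin\'eaires: un lemme fondamental}, Canad. J. Math. 43 (1991).
\bibitem[Z]{Z} A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. ENS 13 (1980).
\end{thebibliography}
\end{document}
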